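\documentclass[12pt,reqno,a4paper]{amsart}

\usepackage{geometry}
\usepackage[british]{babel}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\lir}{\chi'_{\mathrm{irr}}}

\title{A 9-colour bound for locally irregular decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05C15; Secondary 05C70}
\keywords{locally irregular graph, edge-decomposition, locally irregular
chromatic index}

\begin{document}

\begin{abstract}
  The \emph{locally irregular chromatic index} $\lir(G)$ is the smallest
  number of parts in a partition of the edges of~$G$ into graphs that have no
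  two adjacent vertices of the same degree. We show that $\lir(G)\le9$
  whenever such a partition exists. This halves the recent bound of~$18$ due
  to Lintzmayer, Mota, Sambinelli, and dos Santos. For $4$-colourable graphs,
  and hence for planar graphs, we lower the bound from~$15$ to~$7$.
\end{abstract}

\maketitle

\section{Introduction}

We consider only finite simple graphs. Call a graph \emph{locally irregular}
when none of its edges joins two vertices of equal degree. A graph~$G$ is
\emph{decomposable} when its edges can be coloured so that each colour class is
locally irregular, and then $\lir(G)$ denotes the minimum number of colours
required. These notions are due to Baudon, Bensmail, Przyby{\l}o, and
Wo{\'z}niak~\cite{BaBePrWo15}. They determined the graphs that are not
decomposable, all of which are subcubic, and conjectured that three colours are
enough for the others. Sedlar and \v{S}krekovski~\cite{SeSk21} found a graph on
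ten vertices, the \emph{bow-tie}, that needs four colours, and the conjecture
now has the following form~\cite{SeSk24}.

\begin{conjecture}\label{conj:main}
  Apart from the bow-tie, every connected decomposable graph~$G$ has
  $\lir(G)\le3$.
\end{conjecture}

The conjecture holds for trees~\cite{BaBePrWo15}, whose index can be computed
in linear time~\cite{BaBeSo15}, and for graphs of minimum degree at
least~$10^{10}$~\cite{Pr16}. The first constant bound for all decomposable
graphs, namely~$328$, was obtained by Bensmail, Merker, and
Thomassen~\cite{BeMeTh17}. Lu\v{z}ar, Przyby{\l}o, and Sot\'ak~\cite{LuPrSo18}
brought it down to~$220$, and showed that four colours suffice in the subcubic
case. Recently, Lintzmayer, Mota, Sambinelli, and dos Santos~\cite{LiMoSaSa26}
reached~$18$. We halve their bound.

\begin{theorem}\label{thm:main}
  If $G$ is a decomposable graph, then $\lir(G)\le9$.
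\end{theorem}

This does not settle Conjecture~\ref{conj:main}, according to which the optimal
constant in Theorem~\ref{thm:main} is~$4$. Part of our argument also gives the
next result. The earlier bound was~$15$, both for planar graphs~\cite{BeDrNi20}
and for $4$-colourable graphs~\cite{LiMoSaSa26}.

\begin{theorem}\label{thm:four}
  If $G$ is a decomposable graph with $\chi(G)\le4$, then $\lir(G)\le7$. In
  particular, this holds for decomposable planar graphs.
\end{theorem}

An edge of an edge-coloured graph is \emph{valid} if its two ends have
different degrees in the colour of that edge. A connected graph~$G$ is
\emph{almost $k$-decomposable} if, whenever a pendant edge~$e$ is attached to a
vertex of~$G$, the resulting graph has a $k$-edge-colouring in which all edges
other than~$e$ are valid. The \emph{size} of a graph is its number of edges,
and the parts of a decomposition may be edgeless.

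\subsection*{Overview of the proof}
We show that every connected graph is almost $8$-decomposable. First, we split
the vertices into two sides and remove three locally irregular graphs. Inside
the sides only a forest remains, and the remaining edges between the sides form
a connected spanning graph (Proposition~\ref{prop:reduction}). As
in~\cite{LiMoSaSa26}, and in Keusch's proof of the 1-2-3
Conjecture~\cite{Ke24}, edges across the cut are used to separate the degrees
of neighbours on the same side. The new ingredient is a family of connected
bipartite subgraphs inside each side, which control the parities at the other
ends of those edges. They allow us to end with a bipartite graph, where the
argument of~\cite{LiMoSaSa26} ends with a $6$-colourable one.

Next, we extend the forest to a spanning tree. The other remaining edges form a
bipartite graph, which a fourth colour reduces to a forest
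(Lemma~\ref{lem:bipartite}). The union of a spanning tree and a forest is almost
$4$-decomposable (Proposition~\ref{prop:sparse}). Finally, one extra colour
disposes of the pendant edge (Lemma~\ref{lem:final}). Altogether we use
$3+1+4+1=9$ colours.

\section{Local irregularity up to a forest}

We shall use the following standard fact. \emph{In a connected graph, any set
consisting of an even number of vertices is the set of odd-degree vertices of
some forest.} To see this, pair up the vertices of the set and take the
symmetric difference of the paths joining the pairs in a spanning tree.

A bipartite graph is locally irregular if its degrees are even in one class and
odd in the other. This observation underlies~\cite{BeMeTh17,LuPrSo18}. By the
fact above, deleting a forest achieves these parities at all vertices but one.
The next lemma shows that the exceptional vertex can be made harmless.

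\begin{lemma}\label{lem:bipartite}
  Every bipartite graph decomposes into a locally irregular graph and a forest.
\end{lemma}
\begin{proof}
  It suffices to treat a connected bipartite graph~$B$, say with classes $X$
  and~$Y$. Given the edge set~$J$ of a forest in~$B$, call a vertex
  \emph{wrong} if it lies in~$X$ and has odd degree in $B-J$, or lies in~$Y$
  and has even degree in $B-J$. By the fact above, some~$J$ has at most one
  wrong vertex. If it has none, we are done. Otherwise, among all forests with
  exactly one wrong vertex, choose~$J$, with wrong vertex~$z$, to minimise
  \[
    \Phi(J):=2|J|+3d_{B-J}(z)\,.
  \]

  Suppose that some edge of $B-J$ has both ends of degree~$s$. One of these ends
  is~$z$; let $x$ be the other. If $J+zx$ is a forest, then its only wrong
  vertex is~$x$, which now has degree $s-1$. Hence $\Phi(J+zx)=\Phi(J)-1$.
  Otherwise $J$ contains a $z$--$x$ path~$P$, and $P$ has at least two edges.
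  The only wrong vertex for $J-E(P)$ is~$x$, which now has degree $s+1$. Hence
  $\Phi(J-E(P))\le\Phi(J)-4+3$. Both cases contradict the choice of~$J$, so
  $B-J$ is locally irregular.
\end{proof}

Ahadi, Dehghan, Sadeghi, and Stevens~\cite{AhDeSaSt18} showed that every tree
decomposes into a locally irregular graph and two matchings. We need a rooted
form of this statement.

\begin{lemma}\label{lem:rooted}
  Every rooted forest~$Z$ has an edge set~$S$, containing at most one edge from
  each vertex to its children, such that $Z-S$ is locally irregular.
\end{lemma}
\begin{proof}
  Treat the vertices that have children, parents first. Let $v$ be such a
  vertex. If $v$ is a root or its parent edge is in~$S$, keep all edges to its
  children, unless there is exactly one, in which case put it in~$S$. Otherwise,
  keep either all or all but one of these edges, so that the degree of~$v$
  differs from that of its parent. A kept edge whose lower end has children is
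  then valid by construction. Every vertex that keeps an edge to a child has
  degree at least~$2$, so the kept edges to childless vertices are valid as
  well.
\end{proof}

\section{Reduction to a bipartite graph}

This section is devoted to the following statement.

\begin{proposition}\label{prop:reduction}
  Every connected graph~$G$ decomposes into three locally irregular graphs, a
  forest, and a connected spanning bipartite graph.
\end{proposition}

\subsection{Sides and clusters}

Order $V(G)$ so that each vertex~$v$ other than the first has an earlier
neighbour. Fix one such neighbour, the \emph{anchor} of~$v$. Let $G'$ be
obtained from~$G$ by deleting the edge from each vertex to its anchor.

We insert the vertices in order, placing each on side~$1$ or side~$2$. At all
times the inserted vertices are covered by vertex-disjoint \emph{clusters}. A
cluster is a connected bipartite subgraph of~$G'$, not necessarily induced,
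whose vertices lie on one side. A cluster with a single vertex is regarded as
having one empty bipartition class. The first vertex goes to side~$1$ and forms
a cluster.

Let $v$ be the next vertex, and consider the current clusters that contain a
$G'$-neighbour of~$v$. Such a cluster~$K$ is \emph{live at~$v$} if some vertex
later than~$v$ also has a $G'$-neighbour in~$K$. Otherwise we say that $v$
\emph{closes}~$K$, and write $c(K):=v$. For a live cluster~$K$, count the
$G'$-neighbours of~$v$ in each of its two classes, and let $n_K$ be the smaller
count. Let $s_i$ be the sum of~$n_K$ over the live clusters on side~$i$. If the
anchor of~$v$ is on side~$i$, we place~$v$
\begin{equation}\label{eq:rule}
  \text{on side $i$ if $s_i<s_{3-i}$,}\qquad
  \text{and on side $3-i$ otherwise.}
\end{equation}
The edges from~$v$ to earlier vertices on its own side are classified as
follows.
\begin{itemize}
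  \item For each live cluster~$K$ on this side, choose a class containing
  exactly $n_K$ of the $G'$-neighbours of~$v$. The edges to these $n_K$
  neighbours become \emph{arcs}, directed towards~$v$. The other edges of~$G'$
  from~$v$ to~$K$ are \emph{cluster edges}. There is at least one of them, and
  they all end in the other class of~$K$.
  \item If the anchor of~$v$ is on this side, its edge to~$v$ also becomes an
  arc directed towards~$v$.
  \item The edges of~$G'$ from~$v$ to the clusters on this side that $v$ closes
  are \emph{closing edges}.
\end{itemize}
The vertex~$v$, its cluster edges, and the live clusters on its side together
form a connected bipartite graph. This is the new cluster of~$v$. All other
clusters stay as they are.

Let $d^-(v)$ be the number of arcs directed towards~$v$. In the first case
of~\eqref{eq:rule} we have $d^-(v)=s_i+1\le s_{3-i}$, and in the second we have
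$d^-(v)=s_{3-i}\le s_i$. We can therefore fix $d^-(v)$ disjoint pairs of
$G'$-neighbours of~$v$, each consisting of two vertices in opposite classes of
a live cluster on the side not containing~$v$. These are the \emph{pairs
of~$v$}.

The clusters present after the last insertion are called \emph{final}. A closed
cluster never changes again, so it is final. Since clusters only grow and
merge, the two members of a pair lie in opposite classes of one final cluster.

\begin{lemma}\label{lem:closer}
  Every final cluster~$K$ with at least two vertices is closed by some vertex.
  This vertex $c(K)$ is later than all vertices of~$K$ and later than every
  vertex that has a pair in~$K$.
\end{lemma}
\begin{proof}
  The last vertex of~$K$ was joined to a live cluster, so some still later
  vertex has a $G'$-neighbour in~$K$. The last such vertex closes~$K$. If $v$
  has a pair in~$K$, then $K$ contains a cluster that was live at~$v$. Thus some
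  vertex later than~$v$ has a $G'$-neighbour in~$K$, whereas no vertex later
  than~$c(K)$ has one.
\end{proof}

\subsection{The three locally irregular graphs}

We now build graphs $H_1$ and~$H_2$. In~$H_i$, each vertex~$v$ on side~$i$ will
have a prescribed degree~$h(v)$, and each vertex~$w$ on the other side will have
a prescribed degree parity~$\pi(w)$. A third graph will take care of the closing
edges.

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
  In this proof all clusters are final and all congruences are modulo~$2$. A
  cluster~$K$ has exactly two proper colourings $\pi\colon V(K)\to\{0,1\}$. If
  $K$ has odd order, their sums $\sum_{w\in V(K)}\pi(w)$ have different
  parities. If $K$ has even order, the two sums have the same parity, which we
  denote by~$\sigma_K$. In the latter case, fix an edge~$e_K$ of~$G'$ between
  $K$ and~$c(K)$.

  \smallskip\noindent\emph{Choosing the degrees.}
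  We declare some pairs \emph{active} and some clusters of even order
  \emph{switched}. For a cluster~$K$, let $\ell(K)$ be the number of active
  pairs in~$K$, counted once for each vertex that activates them, plus the
  number of switched clusters~$K'$ on the same side as~$K$ with
  $c(K')\in V(K)$.

  Go through the vertices in order. At~$v$, first consider each cluster~$K$ of
  even order with $c(K)=v$. By Lemma~\ref{lem:closer}, the number $\ell(K)$ is
  already determined. Declare $K$ switched if and only if
  $\ell(K)\not\equiv\sigma_K$. Next, let $b(v)$ be the number of arcs incident
  with~$v$, in either direction, plus the number of switched clusters on the
  other side that $v$ closes. Choose $q(v)\in\{0,\ldots,d^-(v)\}$ so that
  \[
    h(v):=b(v)+q(v)
  \]
  differs from $h(w)$ for every arc from a vertex~$w$ to~$v$. This is possible
  because there are $d^-(v)$ such vertices~$w$, all earlier than~$v$. Activate
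  any $q(v)$ pairs of~$v$.

  \smallskip\noindent\emph{Choosing the parities.}
  Go through the clusters in decreasing order of their last vertices, and choose
  a proper colouring~$\pi$ of each. If $K$ has odd order, take the colouring
  whose sum is congruent to~$\ell(K)$. If $K$ is switched, let $w$ be the end
  of~$e_K$ in~$K$, and take the colouring with
  \begin{equation}\label{eq:switch}
    \pi(w)\not\equiv
    \begin{cases}
      \pi(c(K)), & \text{if $c(K)$ is on the same side as $K$,}\\
      h(c(K)), & \text{otherwise.}
    \end{cases}
  \end{equation}
  Here $\pi(c(K))$ is already known, by Lemma~\ref{lem:closer}. For any other
  cluster take either colouring. In all cases,
  \begin{equation}\label{eq:parity}
    \sum_{w\in V(K)}\pi(w)\equiv\ell(K)+\varepsilon_K\,,
  \end{equation}
  where $\varepsilon_K=1$ if $K$ is switched and $\varepsilon_K=0$ otherwise.

  \smallskip\noindent\emph{The graphs $H_1$ and $H_2$.}
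  For $i\in\{1,2\}$, let $H_i$ consist of
  \begin{enumerate}
    \item[(a)] all arcs on side~$i$;
    \item[(b)] for each active pair of a vertex~$v$ on side~$i$, the edge
    from~$v$ to the unique member~$w$ of the pair with $\pi(w)\not\equiv h(v)$;
    \item[(c)] the edge~$e_K$, for each switched cluster~$K$ on side $3-i$;
    \item[(d)] the edges of $K-E(F_K)$, for each cluster~$K$ on side $3-i$,
    where $F_K\subseteq K$ is a forest chosen as follows.
  \end{enumerate}
  Exactly $\ell(K)+\varepsilon_K$ edges of types (a)--(c) meet a cluster~$K$ on
  side $3-i$, and each has one end in~$K$. So if $F_K$ were empty, then
  by~\eqref{eq:parity} an even number of vertices~$w$ of~$K$ would have degree
  not congruent to~$\pi(w)$. Let $F_K$ be a forest in~$K$ whose odd-degree
  vertices are exactly these. We now have
  \[
    d_{H_i}(v)=h(v)\ \text{ on side $i$},\qquad
    d_{H_i}(w)\equiv\pi(w)\ \text{ on side $3-i$}\,.
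  \]
  The ends of an arc have different degrees by the choice of~$h$. The ends of
  every other edge of~$H_i$ have degrees of different parity: by definition
  in~(b), by~\eqref{eq:switch} in~(c), and because $\pi$ is proper in~(d). Thus
  $H_i$ is locally irregular.

  No edge is used twice in (a)--(d), for the same or for different values
  of~$i$. Indeed, an edge with later end~$v$ is at most one of the following: an
  arc, a cluster edge, an edge to a member of a pair of~$v$, or an edge of~$G'$
  to a cluster closed by~$v$. In each case it is eligible for only one
  of~$H_1,H_2$.

  \smallskip\noindent\emph{The third graph and the forest.}
  Let $Z$ consist of the closing edges outside $H_1\cup H_2$. A vertex of a
  cluster~$K$ has at most one later neighbour in~$Z$, namely~$c(K)$. Hence $Z$
  is a rooted forest in which the children of a vertex are its earlier
  neighbours. Take $S$ from Lemma~\ref{lem:rooted} and put $H_3:=Z-S$.

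  The unused edges inside the sides form the graph $F:=S\cup\bigcup_KF_K$. Every
  edge of~$S$ joins some cluster~$K$ to~$c(K)$, and there is at most one such
  edge for each~$K$. So, with the clusters ordered by their last vertices, each
  cluster sends at most one edge of~$S$ to a later cluster. Therefore $S$
  becomes a forest when the clusters are contracted, and $F$ is a forest.

  \smallskip\noindent\emph{The bipartite graph.}
  Let $C$ be the spanning subgraph formed by the edges between the two sides
  that are not in $H_1\cup H_2$. To see that $C$ is connected, we check that
  every vertex~$v$ but the first has an earlier neighbour in~$C$. If the anchor
  of~$v$ is on the other side, then its edge to~$v$ is in~$C$, since edges of
  types (b) and~(c) belong to~$G'$. Otherwise $d^-(v)\ge1$, so $v$ has a pair,
  and at least one of the two edges from~$v$ to this pair is in~$C$. Thus
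  $H_1,H_2,H_3,F,C$ is the required decomposition.
\end{proof}

\section{A spanning tree and a forest}

\subsection{Branches}

We begin with $2$-colourings of trees. The approach in this subsection is that
of Baudon, Bensmail, and Sopena~\cite{BaBeSo15}, whose \emph{shrubs} correspond
to our branches. We give proofs because we need to allow prescribed degrees at
leaves.

Call the following four multisets \emph{critical}:
\[
  \{1\},\qquad\{1,2\},\qquad\{2,2,3\},\qquad\{2,3,3,4\}\,.
\]

\begin{lemma}\label{lem:split}
  A finite multiset~$M$ of positive integers that is not critical can be split
  into two possibly empty parts, neither of which contains its own cardinality.
\end{lemma}
\begin{proof}
  Suppose that $M$ has no such split. Put $n:=|M|\ge1$, and let $m_a$ be the
  multiplicity of~$a$. For $0\le j<n/2$, a suitable split with parts of
  cardinalities $j$ and $n-j$ exists whenever $m_{n-j}\le j$ and $m_j\le n-j$.
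  We claim that $m_{n-j}\ge j+1$ for all these~$j$. By induction, $M$ contains
  the $j$ numbers $n,\ldots,n-j+1$, so $m_j\le n-j$, and the claim follows.

  With $k:=\lceil n/2\rceil$ we obtain $k(k+1)/2\le n$, so
  $n\in\{1,2,3,4,6\}$. If $n=1$ or $n=3$, the claim shows that $M$ is critical.
  If $n$ is even, then $M$ must also contain~$n/2$, as otherwise we could split
  it into halves. This makes $M$ critical for $n=2$ and $n=4$. For $n=6$ it is
  impossible, since the claim gives $M=\{4,4,4,5,5,6\}$.
\end{proof}

In a \emph{marked graph}, some vertices of degree~$1$ carry a positive integer,
their \emph{mark}. When we test validity, the degree of a marked vertex in the
colour of its edge is taken to be its mark. A marked graph is \emph{good} if its
edges can be coloured red and blue so that all are valid, and \emph{bad}
otherwise.

A \emph{branch at~$v$} is a connected marked graph in which $v$ is an unmarked
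vertex of degree~$1$. The edge~$vx$ at~$v$ is its \emph{stem}. By a
\emph{colouring} of a branch we mean a red--blue edge-colouring in which all
edges other than the stem are valid. The \emph{value} of the colouring, or of
the stem, is the degree of~$x$ in the colour of~$vx$.

Exchanging red and blue in a branch preserves the value. So if several coloured
branches at~$v$ share only~$v$, we may choose the colours of their stems freely.
By Lemma~\ref{lem:split}, all stems can be made valid unless their values form
a critical multiset.

Let $K$ be a marked tree rooted at an unmarked vertex~$v$. For $w\ne v$, let
$B_w$ be the branch formed by the parent edge of~$w$ and the subtree below~$w$.
Call $w$ \emph{rigid} if all colourings of~$B_w$ have the same value. This value
is then the \emph{label}~$\lambda(w)$.

\begin{lemma}\label{lem:labels}
  Let $K$ be a marked tree rooted at an unmarked vertex~$v$.
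  \begin{enumerate}
    \item[(i)] Every branch~$B_w$ has a colouring.
    \item[(ii)] If $w\ne v$ is unmarked and rigid, then its children are rigid,
    and their labels together with~$\lambda(w)$ form a critical multiset.
    \item[(iii)] If $K$ is bad, then all vertices other than~$v$ are rigid, and
    the labels of the children of~$v$ form a critical multiset.
    \item[(iv)] If $K$ has no marks and has even size, then $K$ is good.
  \end{enumerate}
\end{lemma}
\begin{proof}
  If $w$ is marked, then $B_w$ is a single edge and (i) is clear. Otherwise,
  colour the branches of the children of~$w$ by induction, and let $M$ be the
  multiset of their values. Let $a$ be a positive integer. If $M$ together
  with~$a$ is not critical, then Lemma~\ref{lem:split}, with $a$ assigned to the
  parent edge of~$w$, gives a colouring of~$B_w$ whose value is not~$a$. Taking
  $a=5$ proves~(i).

  If $w$ is rigid, then $M$ together with~$\lambda(w)$ must be critical however
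  the branches of the children were coloured. There is at most one critical
  multiset of each cardinality, so none of these branches can have two different
  values. This proves~(ii). The same argument at~$v$, followed by~(ii),
  proves~(iii).

  For~(iv), suppose that $K$ is bad and has no marks. Every critical multiset
  has an odd number of entries different from~$2$. By~(ii) and induction from
  the leaves, it follows that $B_w$ has odd size exactly when $\lambda(w)\ne2$.
  By~(iii), an odd number of the branches at~$v$ have odd size, and so $K$ has
  odd size.
\end{proof}

\subsection{Closing a cycle}

We shall also need to colour certain branches that contain a cycle.

\begin{lemma}\label{lem:cycle}
  Let $K$ be a bad marked tree, and let $v$ and~$z$ be distinct, non-adjacent,
  unmarked vertices of~$K$. Add to~$K$ the edge~$vz$ and a pendant edge~$f$
  at~$v$. The resulting branch with stem~$f$ has a colouring.
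\end{lemma}
\begin{proof}
  Root $K$ at~$v$, and let $x$ be the child of~$v$ with $z$ in~$B_x$. Then
  $x\ne z$. Colour the branches of the other children of~$v$. We call their
  stems the \emph{side edges}. Let $M$ be the multiset of their values, and put
  $k:=|M|$. By Lemma~\ref{lem:labels}(iii), $M$ together with~$\lambda(x)$ is
  critical.

  Let $B^+$ be obtained from~$B_x$ by joining~$z$ to a new unmarked leaf~$z^*$.
  Take a colouring of~$B^+$ in which $vx$ is red, and identify $z^*$ with~$v$.
  Let $\alpha$ be the red degree of~$x$, and let $\beta$ be the degree of~$z$ in
  the colour of~$vz$. Since $zz^*$ was valid, $\beta\ge2$.

  It remains to choose the colours of~$f$ and of the side edges. Call a choice
  \emph{admissible} if all side edges are valid, and let $\rho$ denote the
  resulting red degree of~$v$. Each of $vx$ and~$vz$ is invalid for at most one
  value of~$\rho$. In particular, three admissible choices with distinct values
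  of~$\rho$ are enough.

  \smallskip\noindent\emph{Case 1: $k\ge2$.}
  All entries of~$M$ lie in $\{2,\ldots,k+1\}$, and at most one side edge has
  value $k+1$. Denote it by~$g$ if it exists. If $vz$ is red, the following
  choices are admissible:
  \begin{itemize}
    \item $f$ and all side edges red, with $\rho=k+3$;
    \item only $f$ blue, with $\rho=k+2$;
    \item only $f$ and~$g$ blue, with $\rho=k+1$, or, if $g$ does not exist, $f$
    and all side edges blue, with $\rho=2$.
  \end{itemize}
  If $vz$ is blue, the following choices are admissible:
  \begin{itemize}
    \item $f$ and all side edges red, with $\rho=k+2$;
    \item $f$ and all side edges blue, with $\rho=1$;
    \item only $g$ blue, or only $f$ blue if $g$ does not exist, with
    $\rho=k+1$.
  \end{itemize}

  \smallskip\noindent\emph{Case 2: $M=\{1\}$.}
  We may colour $f$ and the side edge both red, or both blue, or the side edge
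  red and $f$ blue. These three choices are admissible and give distinct values
  of~$\rho$.

  \smallskip
  In the two remaining cases $\lambda(x)=1$. As $x$ has a child,
  Lemma~\ref{lem:labels}(ii) shows that it has exactly one. Hence $\alpha\le2$.

  \smallskip\noindent\emph{Case 3: $M=\{2\}$.}
  Colour the side edge red. If $vz$ is red, colour~$f$ so that
  $\rho\in\{3,4\}$ differs from~$\beta$. If $vz$ is blue, colour $f$ red, so
  that $v$ has red degree~$3$ and blue degree~$1$. Either way all edges at~$v$
  other than~$f$ are valid.

  \smallskip\noindent\emph{Case 4: $M=\emptyset$.}
  Suppose first that $B^+$ can be coloured with $\alpha=1$. If $vz$ is red,
  colour~$f$ so that $\rho\in\{2,3\}$ differs from~$\beta$. If $vz$ is blue,
  colour $f$ red. In both situations $vx$ and~$vz$ are valid.

  We may thus assume that $x$ is rigid in~$B^+$. By
  Lemma~\ref{lem:labels}(ii), so are all its descendants. Write $\lambda^+$ for
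  their labels in~$B^+$. The only critical multiset that contains~$1$ and has
  another entry is $\{1,2\}$. Since $\lambda^+(z^*)=1$, it follows that $z$ has
  no child in~$K$, and that $\lambda^+(z)=2$ and $\lambda(z)=1$. For the same
  reason, if $w\ne x$ satisfies $\{\lambda(w),\lambda^+(w)\}=\{1,2\}$, then $w$
  is the only child of its parent, and the parent has the same two labels in the
  opposite order. Going up from~$z$, we conclude that $K$ is a path from~$v$
  to~$z$. As $\lambda(x)=\lambda(z)$, its $x$--$z$ subpath has even length, say
  $2m$ with $m\ge1$.

  Discard the previous colouring, and colour $f$, $vx$, and~$vz$ red. If $m$ is
  even, colour the first and last edges of the $x$--$z$ path red as well. The
  uncoloured part splits into an odd number of consecutive paths of length~$2$.
  Colour these alternately blue and red, beginning and ending with blue. Then
  $v$ has red degree~$3$, and all edges are valid.
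\end{proof}

\subsection{Four colours}

\begin{proposition}\label{prop:sparse}
  If a graph~$L$ decomposes into a spanning tree~$T$ and a forest~$J$, then $L$
  is almost $4$-decomposable.
\end{proposition}
\begin{proof}
  Attach a pendant edge $e=rr^*$ at a vertex~$r$ of~$L$, and root $T+e$
  at~$r^*$. Parents and children will always refer to this rooted tree. We
  process the vertices of~$L$ one at a time, children before parents. A vertex
  is \emph{waiting} until its step is complete, and $r^*$ is always waiting.

  We maintain a forest~$P$ and a marked forest~$Q$, each of which will receive
  two colours. Initially $P=T+e$ and $Q=J$, both with vertex set
  $V(L)\cup\{r^*\}$ and without marks. Edges will move from~$P$ to~$Q$.
  Sometimes a coloured part of~$Q$ will be set aside and replaced by a marked
  leaf, and its vertices are then called \emph{frozen}. Only frozen vertices are
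  ever marked or removed from~$Q$.

  An edge~$wp$ of~$P$, where $p$ is the parent of~$w$, is \emph{spare} if $w$ is
  processed, $p$ is waiting, and the component of $P-wp$ containing~$w$ has even
  size. We preserve the following properties, which hold at the start.
  \begin{enumerate}
    \item[(P1)] The parent edge of every waiting vertex of~$L$ is in~$P$, and
    every component of~$P$ without a waiting vertex has even size.
    \item[(P2)] Every component of~$Q$ without a waiting vertex is good.
    \item[(P3)] No frozen vertex is waiting or incident with a spare edge.
  \end{enumerate}

  Consider the step of a vertex~$v$ with parent edge~$f$. Let $K$ be the
  component of~$Q$ containing~$v$, and let $P_v$ be the component of $P-f$
  containing~$v$. Apply the first of the following rules whose condition holds.

  \smallskip\noindent\emph{Rule 1.} If $K$ is good or contains a waiting vertex
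  other than~$v$, end the step.

  \smallskip\noindent\emph{Rule 2.} If some spare edge has exactly one end
  in~$K$, move it to~$Q$, update $K$ and~$P_v$, and return to Rule~1.

  \smallskip\noindent\emph{Rule 3.} If $P_v$ has even size, move $f$ to~$Q$ and
  end the step.

  \smallskip\noindent\emph{Rule 4.} Otherwise $P_v$ has odd size, and so does
  one of its branches at~$v$. The stem~$vz$ of this branch is spare. Since
  Rule~2 does not apply, $z$ lies in~$K$. The vertices $v$ and~$z$ are unmarked
  by~(P3), and they are non-adjacent in~$K$ because $L$ is simple. By
  Lemma~\ref{lem:cycle}, the branch $K+vz+f$ with stem~$f$ has a colouring. Fix
  one, and remove $vz$ and~$f$ from~$P$. In~$Q$, delete all vertices of~$K$
  except~$v$, add the edge~$f$, and mark~$v$ with the value of the colouring.
  Freeze all vertices of~$K$ and end the step.

  \smallskip
  Rule~2 shrinks~$P$, so the step terminates. In Rules 3 and~4 the parent of~$v$
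  is outside~$K$, because Rule~1 does not apply. Thus every edge added to~$Q$
  joins two different components, and by~(P3) its ends were not frozen earlier.
  So $Q$ remains a marked forest. At the end of the step, the component of~$v$
  in~$Q$ is good or contains a waiting vertex, which gives~(P2). Every component
  cut off from~$P$ by Rules 2--4 has even size, which gives~(P1).

  For~(P3), note that we never remove from~$P$ an edge with two processed ends.
  Hence the only edge that can become spare as a result of this step is~$f$, and
  $f$ leaves~$P$ if $v$ is frozen. Moreover, when Rule~4 is applied, every spare
  edge meeting~$K$ has both ends in~$K$. Its waiting end is therefore~$v$, so it
  is no longer spare once the step is complete.

  After the last step, only $r^*$ is waiting. In each of $P$ and~$Q$, the
  components not containing~$r^*$ are good, by (P1), (P2), and
  Lemma~\ref{lem:labels}(iv). The component containing~$r^*$ is either trivial
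  or a branch with stem~$e$, which has a colouring by
  Lemma~\ref{lem:labels}(i). Colour $P$ and~$Q$ accordingly, using disjoint
  pairs of colours. Finally, restore the branches set aside by Rule~4 in reverse
  order, exchanging their two colours where necessary to match the colour of the
  stem. Each mark is thereby replaced by an actual degree equal to it, and no
  other degree changes. In the resulting $4$-edge-colouring of $L+e$, all edges
  other than~$e$ are valid.
\end{proof}

\begin{corollary}\label{cor:almost}
  If $G$ decomposes into $t$ locally irregular graphs, a forest~$F$, and a
  connected spanning bipartite graph~$C$, then $G$ is almost
  $(t+5)$-decomposable.
\end{corollary}
\begin{proof}
  Extend $F$ to a spanning tree~$T$ using edges of~$C$. By
  Lemma~\ref{lem:bipartite}, the graph $C-E(T)$ decomposes into a locally
  irregular graph and a forest~$J$. Give each of the $t+1$ locally irregular
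  graphs its own colour, and apply Proposition~\ref{prop:sparse} to $T\cup J$.
\end{proof}

\section{Removing the pendant edge}

\subsection{One extra colour}

\begin{lemma}\label{lem:final}
  Let $k\ge4$, and let $u$ be a vertex of degree at least~$4$ in a connected
  graph~$G$. If every component of $G-u$ is almost $k$-decomposable, then
  $\lir(G)\le k+1$.
\end{lemma}
\begin{proof}
  Let $G_1,\ldots,G_m$ be the components of $G-u$. For each~$i$, choose an edge
  $e_i=ur_i$ with $r_i\in V(G_i)$, and colour $G_i+e_i$ with colours
  $1,\ldots,k$ so that all edges of~$G_i$ are valid. Let $a_i$ be the degree
  of~$r_i$ in the colour of~$e_i$. If $a_i=1$, uncolour~$e_i$; the edges
  of~$G_i$ remain valid. Let $S$ be the set of uncoloured edges, all of which
  are incident with~$u$, and give them colour $k+1$. They are valid unless
  $|S|=1$.

  Suppose that $|S|=1$. Then $a_i\ge2$ for at least three indices~$i$, and we
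  can pick two of them for which $G_i$ does not meet the edge of~$S$. If one of
  the two has $a_i\ne2$, select it; otherwise select both. For each
  selected~$i$, rename the colour of~$e_i$ as $k+1$ throughout $G_i+e_i$. The
  degree of~$u$ in colour $k+1$ becomes $2$ or~$3$, respectively, and all edges
  of this colour are now valid.

  It remains to treat the edges~$e_i$ that still have a colour in
  $\{1,\ldots,k\}$. We may choose their colours freely, by permuting
  $1,\ldots,k$ within each $G_i+e_i$. If there are at most four of them, give
  them distinct colours; they are then valid because $a_i\ge2$. If there are
  more, their numbers~$a_i$ do not form a critical multiset, and two colours
  suffice by Lemma~\ref{lem:split}.
\end{proof}

\subsection{Proofs of the theorems}

For graphs with no vertex of degree at least~$4$ we rely on Lu\v{z}ar,
Przyby{\l}o, and Sot\'ak~\cite{LuPrSo18}.

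\begin{theorem}[\cite{LuPrSo18}]\label{thm:subcubic}
  A decomposable graph~$G$ of maximum degree at most~$3$ has $\lir(G)\le4$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Components can be coloured separately, so let $G$ be connected. By
  Theorem~\ref{thm:subcubic}, we may assume that $G$ has a vertex~$u$ of degree
  at least~$4$. Proposition~\ref{prop:reduction} and Corollary~\ref{cor:almost}
  show that every component of $G-u$ is almost $8$-decomposable.
  Lemma~\ref{lem:final} now gives $\lir(G)\le9$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
  Arguing as above, we need only show that every connected graph~$H$ with
  $\chi(H)\le4$ is almost $6$-decomposable. The vertices of~$H$ can be split
  into two sides, each inducing a bipartite graph. Choose such a split with as
  many edges between the sides as possible, and let $C$ be the spanning subgraph
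  formed by these edges.

  If $C$ were disconnected, we could move every vertex of one of its components
  to the opposite side. This would create no new edge inside a side and, as $H$
  is connected, would add an edge between the sides. So $C$ is connected. The
  graph $H-E(C)$ is bipartite, and by Lemma~\ref{lem:bipartite} it decomposes
  into a locally irregular graph and a forest. Corollary~\ref{cor:almost} with
  $t=1$ completes the proof.
\end{proof}

\end{document}
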